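\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mR}{m_{\mathrm R}}
\newcommand{\mH}{m_{\mathrm H}}

\title{Negative Point Mass Singularities and Harmonic Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Robbins's theorem that the ADM mass of an asymptotically flat 3-manifold with nonnegative scalar curvature is at least the mass of its negative point mass singularity. First we construct two harmonic spinors whose lengths agree on a surface around the singularity. Then the theorem follows from the maximum principle and H\"older's inequality. The proof needs no flow and no topological hypothesis, and it allows any finite number of singularities. We also give a short local proof of Robbins's Capacity Theorem.
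\end{abstract}

\section{Introduction}

In General Relativity, an isolated system at a moment of time symmetry is described by an asymptotically flat Riemannian 3-manifold. Nonnegative energy density makes its scalar curvature nonnegative. If the manifold is also complete, its ADM mass is nonnegative \cite{SY,Witten}. Completeness matters, as one sees from the Schwarzschild metric
\[
g_{jk}=\Big(1+\frac{m}{2r}\Big)^4\delta_{jk},\qquad m<0,\quad r>|m|/2,
\]
whose inner boundary has shrunk to zero area. Bray \cite{BrayINI} defined a general class of such singularities and assigned them a mass. Robbins \cite{Thesis,CQG} proved two theorems about them. The main one says that, when there is a single singularity, its mass is a lower bound for the ADM mass. The other, the Capacity Theorem, says that Hawking masses tend to $-\infty$ at a singularity of positive capacity.

Robbins's proofs rest on the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}: its existence and regularity, minimizing hulls, Geroch monotonicity across jumps, and its behavior at infinity. Miao \cite{Miao1,Miao2} has since obtained the needed comparison of Hawking and ADM masses from monotone quantities on the level sets of a harmonic function. That route requires a homological hypothesis to keep the level sets connected, and an expansion of their geometry at infinity. For several singularities, Bray and Jauregui \cite{BJ} derived the inequality from the Riemannian Penrose inequality together with a conjecture in conformal geometry. We know of no earlier unconditional proof in that case.

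Our proof of the mass inequality stays at the level of Witten's proof of the positive mass theorem. We solve a linear boundary problem for the Dirac operator, compare the solutions with a harmonic function, and apply H\"older's inequality. There is no family of surfaces to follow out to infinity, so the topology of the manifold and the number of singularities play no part.

Section~\ref{defs} fixes the definitions. Section~\ref{spin} constructs the spinors. Section~\ref{results} proves the mass inequality and then, independently, the Capacity Theorem. No result of \cite{BJ,HI,Miao1,Miao2,Thesis,CQG} is used in the proofs.

\section{Definitions}\label{defs}

\subsection{Asymptotically Flat Manifolds}

Throughout, $M$ is a connected smooth 3-manifold with nonempty compact boundary $\Pi$, and $g$ is a smooth metric on $M\setminus\Pi$ with scalar curvature $R\geq0$.

\begin{defn}
We call $(M,g)$ \emph{asymptotically flat} if, outside a compact set, it consists of finitely many ends, each diffeomorphic to the exterior of a ball in $\mathbb R^3$, on which
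\[
g_{jk}-\delta_{jk}=O(r^{-\tau}),\qquad g_{jk,l}=O(r^{-\tau-1})
\]
for some $\tau>1/2$. Here $r=|x|$. We choose one end. With $S_r$ the coordinate sphere, its \emph{ADM mass} is
\[
m=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}(g_{jk,j}-g_{jj,k})\frac{x^k}{r}\,dA .
\]
\end{defn}

The definition in \cite{Thesis} takes $\tau=1$ and adds a bound on the Ricci curvature, which we do not need. Since $R\geq 0$, the limit exists in $(-\infty,\infty]$. When bounding it below we may assume that it is finite.

A smooth closed surface $\Sigma\subset M\setminus\Pi$ \emph{encloses} $\Pi$ if it cuts $M$ into a compact neighborhood of $\Pi$, its \emph{inside}, and a connected \emph{exterior} $N$ with $\partial N=\Sigma$. The unit normal $\nu$ points into $N$, and $H=\Div_\Sigma\nu$. On $S_r$, the normal $\nu$ points to infinity. The \emph{Hawking mass} and the \emph{capacity} of $\Sigma$ are
\[
\mH(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma H^2\Big),\qquad
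\capa(\Sigma)=\inf_\varphi\int_N|\nabla\varphi|^2,
\]
where $\varphi$ is Lipschitz, equals $1$ on $\Sigma$, and tends to $0$ at infinity.

\subsection{Negative Point Mass Singularities and Their Mass}

\begin{defn}
A component of $\Pi$ is a \emph{negative point mass singularity} if, in every smooth foliation of a neighborhood of it, the areas of the leaves tend to zero as they approach it.
\end{defn}

These are called zero area singularities in \cite{BJ,CQG}. We assume that every component of $\Pi$ is one, and we write $p$ for $\Pi$. Enclosing surfaces $\Sigma_k$ \emph{converge} to $p$ if their insides eventually lie in any given neighborhood of $\Pi$. Capacity is monotone under inclusion, so $\capa(\Sigma_k)$ then tends to $\capa(p):=\inf_\Sigma\capa(\Sigma)$.

\begin{defn}\label{massdef}
For an enclosing surface $\Sigma$, let $h$ be the harmonic function on $N$ that vanishes on $\Sigma$, tends to $1$ in the chosen end, and tends to $0$ in any other end. Set
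\[
\mR(\Sigma)=-\frac14\Big(\frac1\pi\int_\Sigma\nu(h)^{4/3}\,dA\Big)^{3/2}.
\]
The \emph{mass} of $p$ is $m(p)=\sup\limsup_{k\to\infty}\mR(\Sigma_k)$, the supremum being over all sequences converging to $p$.
\end{defn}

Requiring smoother convergence can only lower $m(p)$. By the maximum principle, so can requiring $h\to1$ in every end. Our theorem therefore covers those conventions too.

\begin{defn}
We call $p$ \emph{regular} if near $\Pi$ we have $g=\bar\varphi^4\bar g$, where the metric $\bar g$ and the function $\bar\varphi\geq0$ are smooth up to $\Pi$, with $\bar\varphi=0$ and $d\bar\varphi\neq0$ on $\Pi$. Its \emph{regular mass} is
\[
\mR(p)=-\frac14\Big(\frac1\pi\int_\Pi\bar\nu(\bar\varphi)^{4/3}\,d\bar A\Big)^{3/2}.
\]
\end{defn}

\subsection{Fundamental Results}

We first record the standard behavior of harmonic functions at infinity.

\begin{lemma}\label{harm}
The function $h$ exists. For each continuous $v$ on $\Sigma$ there is a harmonic function $w$ on $N$ that equals $v$ on $\Sigma$ and tends to $0$ in every end. In the chosen end,
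\[
h=1-\frac cr+o(r^{-1}),\qquad w=\frac br+o(r^{-1}),\qquad\text{where}\quad c\geq0,\quad b=\frac1{4\pi}\int_\Sigma v\,\nu(h).
\]
In the other ends $h$ and $w$ are $O(r^{-1})$.
\end{lemma}

\begin{proof}
Since $\tau>1/2$, the function $r^{-1}-r^{-3/2}$ is superharmonic for large $r$. Solving Dirichlet problems on an exhaustion with this barrier gives $h$ and $w$, within $O(r^{-1})$ of their limits, and $0\leq h\leq1$. By interior estimates their gradients are $O(r^{-2})$, and the rescalings $\rho w(\rho x)$ subconverge in $C^1_{\rm loc}(\mathbb R^3\setminus\{0\})$ as $\rho\to\infty$. Each limit is harmonic and bounded by a multiple of $1/r$, so it has the form $b/r$. The number $-4\pi b$ is the flux of $w$ through $S_r$, so it does not depend on the subsequence. The same applies to $1-h$.

For smooth $v$, Green's identity for $h$ and $w$ gives the formula for $b$. The maximum principle extends it to continuous $v$ by approximation from above and below.
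\end{proof}

The next lemma serves only to include the regular mass in the main theorem. Comparisons of the two masses go back to Bray; see \cite{BJ}.

\begin{lemma}\label{reg}
If $p$ is regular, then $m(p)\geq\mR(p)$.
\end{lemma}

\begin{proof}
Write $s=\bar\varphi$ and work in a collar $\{0\leq s\leq\delta\}$ on which $ds\neq0$. Choose $\kappa\geq0$ with $\bar\Delta s\leq\kappa|\bar\nabla s|^2$ there, and let $F_\epsilon(s)=\int_\epsilon^se^{-\kappa t}t^{-2}\,dt$. Then
\[
\Delta F_\epsilon(s)=s^{-6}\,\overline{\Div}\big(e^{-\kappa s}\bar\nabla s\big)\leq0 .
\]
Hence the function $h_\epsilon$ belonging to $\Sigma_\epsilon=\{s=\epsilon\}$ is at most $F_\epsilon(s)/F_\epsilon(\delta)$ for $\epsilon\leq s\leq\delta$, with equality on $\Sigma_\epsilon$. Since $\epsilon F_\epsilon(\delta)\to1$ and $\nu=\epsilon^{-2}\bar\nu$, on $\Sigma_\epsilon$ we have
\[
0\leq\nu(h_\epsilon)\leq(1+o(1))\,\epsilon^{-3}\bar\nu(s),\qquad dA=\epsilon^4\,d\bar A .
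\]
Thus $\liminf_{\epsilon\to0}\mR(\Sigma_\epsilon)\geq\mR(p)$.
\end{proof}

\section{Harmonic Spinors}\label{spin}

In this section $\Sigma$ is a fixed enclosing surface. Its exterior $N$ is a complete smooth Riemannian manifold with compact boundary.

\subsection{Classical Formulas}

An orientable 3-manifold is spin, and we use its complex spinor bundle. If $N$ is not orientable, we push forward the spinor bundle of its orientation cover. Locally this is a sum of two spinor bundles, and everything below is unchanged.

Clifford multiplication is skew-Hermitian, with $X\cdot X\cdot\phi=-|X|^2\phi$. The Dirac operator is $D=\sum_je_j\cdot\nabla_j$, and $\phi$ is \emph{harmonic} if $D\phi=0$. We have the Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$ \cite{LM}. On a compact region $\Omega$ with outward normal $n$, integration by parts gives
\begin{align}
\int_\Omega\ip{D\phi}{\xi}-\ip{\phi}{D\xi}&=\int_{\partial\Omega}\ip{n\cdot\phi}{\xi},\label{green}\\
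\int_\Omega|\nabla\phi|^2+\frac R4|\phi|^2-|D\phi|^2&=\int_{\partial\Omega}\ip{T_n\phi}{\phi}.\label{lich}
\end{align}
Here $T_n=\nabla_n+n\cdot D=\sum_{a=1}^2n\cdot e_a\cdot\nabla_a$, with $e_1,e_2$ tangent to the surface. The operator $T_n$ is symmetric on a closed surface, since the left side of \eqref{lich} is real. We write $T=T_\nu$.

Let $\psi_0$ be a smooth spinor that vanishes near $\Sigma$ and outside the chosen end, and that for large $r$ has unit length and constant components in the orthonormal frame $e_j=(g^{-1/2})_{jk}\partial_k$. Then $\nabla\psi_0=O(r^{-\tau-1})$ lies in $L^2$. Expanding the connection in this frame gives Witten's expression for the ADM integral (\cite{Witten}, \cite[Section 6]{Bartnik}):
\begin{equation}\label{witten}
\lim_{r\to\infty}\int_{S_r}\ip{T\psi_0}{\psi_0}=4\pi m .
\end{equation}

Along $\Sigma$, multiplication by $i\nu$ is a Hermitian involution. Its eigenspaces define the two \emph{MIT bag conditions}
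\[
(B_\pm)\qquad i\nu\cdot\phi=\pm\phi\quad\text{on }\Sigma .
\]
Let $\mathcal C_\pm$ be the space of smooth compactly supported spinors on $N$ satisfying $(B_\pm)$. The two conditions are elliptic and adjoint to each other \cite{HMR}. We use this only through the following regularity statement \cite[Section 7.2, Theorems 7.17 and 7.20]{BB}.

\begin{thm}\label{regularity}
Suppose that $\xi\in L^2_{\rm loc}$, that $\sigma$ is smooth, and that $\int_N\ip{\xi}{D\phi}=\int_N\ip{\sigma}{\phi}$ for all $\phi\in\mathcal C_\mp$. Then $\xi$ is smooth up to $\Sigma$, satisfies $(B_\pm)$, and solves $D\xi=\sigma$.
\end{thm}

By \eqref{green}, this applies to any $H^1_{\rm loc}$ solution of $D\xi=\sigma$ satisfying $(B_\pm)$. We also use the interior elliptic estimate
\begin{equation}\label{interior}
|\phi(x)|\leq C\big(\|\phi\|_{L^2(B_1(x))}+\|D\phi\|_{L^\infty(B_1(x))}\big),
\end{equation}
whose constant is uniform far out in the ends.

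\subsection{Useful Properties of Harmonic Spinors}

The first property is a known consequence of the refined Kato inequality \cite{CGH}. Its Euclidean prototype is due to Stein and Weiss \cite{SW}.

\begin{lemma}\label{sub}
If $\phi$ is harmonic, then $|\phi|^{1/2}$ is subharmonic.
\end{lemma}

\begin{proof}
Let $F=|\phi|^2+\epsilon$. The Lichnerowicz formula gives $\Delta F\geq2|\nabla\phi|^2$. At a given point, choose the frame so that $\nabla F$ is a multiple of $e_1$. From $D\phi=0$ we get $|\nabla_1\phi|^2\leq2|\nabla_2\phi|^2+2|\nabla_3\phi|^2$, that is, $|\nabla_1\phi|^2\leq\frac23|\nabla\phi|^2$. Hence
\[
|\nabla F|^2\leq4F|\nabla_1\phi|^2\leq\tfrac43F\Delta F .
\]
This says that $\Delta F^{1/4}\geq0$. Now let $\epsilon\to0$.
\end{proof}

Say that a spinor $\eta$ \emph{decays} if $\eta\in L^6$, $\nabla\eta\in L^2$, and $\eta\to0$ in every end. The second property restates Witten's formula in terms of length.

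\begin{lemma}\label{mean}
If $\psi$ is harmonic and $\eta=\psi-\psi_0$ decays, then the Euclidean average of $|\psi|^2$ over $S_r$ in the chosen end is
\[
a(r)=1-\frac{2m}r+o(r^{-1}).
\]
\end{lemma}

\begin{proof}
Since $D\psi=0$ and $T$ is symmetric,
\[
\frac12\int_{S_r}\nu(|\psi|^2)=\int_{S_r}\ip{T\psi}{\psi}=\int_{S_r}\ip{T\psi_0}{\psi_0}+\ip{T\psi}{\eta}+\ip{\eta}{T\psi_0}.
\]
Put $G=|\nabla\psi|+|\nabla\psi_0|\in L^2$. Using \eqref{witten}, and passing to the Euclidean normal and area form on the left, we get
\[
a'(r)=\frac{2m+o(1)}{r^2}+O\Big(\int_{S_r}G\,(|\eta|+r^{-\tau})\,r^{-2}\Big).
\]
Integrate from $\rho$ to infinity, where $a\to1$. On $\{r>\rho\}$ we have $\|G\|_2=o(1)$, $\|\,|\eta|+r^{-\tau}\|_6=O(1)$ and $\|r^{-2}\|_3=O(\rho^{-1})$. By H\"older's inequality the last term contributes $o(\rho^{-1})$.
\end{proof}

\subsection{A Pair of Harmonic Spinors}

Spinor arguments on manifolds with boundary, such as those of Herzlich \cite{Herzlich} and Raulot \cite{Raulot}, usually assume a bound on $H$ in order to give the boundary term in \eqref{lich} a sign. We need only that this term is compact. The pair below is modeled on the Garabedian and Szeg\H{o} kernels of a plane domain \cite{Garabedian}. It is also a spinor counterpart of the reflection across $\Sigma$ used in \cite{BrayRPI}.

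\begin{lemma}\label{pair}
There are smooth harmonic spinors $\psi$ and $\chi$ on $N$ such that $\psi-\psi_0$ and $\chi$ decay, and
\[
i\nu\cdot\psi=\chi\quad\text{on }\Sigma .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H_\pm$ be the completion of $\mathcal C_\pm$ in the norm $\|\nabla\phi\|_2$. The Sobolev inequality $\|\phi\|_6\leq C\|\nabla\phi\|_2$ embeds it in $L^6\cap H^1_{\rm loc}$, so the trace map $\mathcal H_\pm\to L^2(\Sigma)$ is compact. We claim that $D:\mathcal H_\pm\to L^2$ is onto.

Differentiating $\nu$ along $\Sigma$ gives $T(\nu\cdot\phi)=-\nu\cdot T\phi-H\nu\cdot\phi$. So $T+H/2$ exchanges the two eigenspaces of $i\nu$, and $\ip{T\phi}{\phi}=-\frac12H|\phi|^2$ for $\phi\in\mathcal C_\pm$. Then \eqref{lich}, with $n=-\nu$, gives
\[
\|\nabla\phi\|_2^2\leq\|D\phi\|_2^2+\frac12\int_\Sigma H|\phi|^2 .
\]
Because the trace map is compact, $D$ has closed range.

Suppose $\xi\in L^2$ is orthogonal to the range. By Theorem~\ref{regularity} it is smooth and harmonic and satisfies $(B_\mp)$. By \eqref{interior} it tends to zero at infinity. Let $w$ be the function of Lemma~\ref{harm} with boundary values $|\xi|^{1/2}$. Lemma~\ref{sub} gives $|\xi|\leq w^2=O(r^{-2})$, so by \eqref{green}
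\[
\int_\Sigma|\xi|^2=\Big|\int_\Sigma\ip{i\nu\cdot\xi}{\xi}\Big|\leq\sum_{\rm ends}\int_{S_r}w^4\longrightarrow0 .
\]
Thus $w=0$, and so $\xi=0$. This proves the claim.

Now choose $\eta_\pm\in\mathcal H_\pm$ with $D\eta_\pm=-D\psi_0$. These spinors are smooth by Theorem~\ref{regularity} and decay by \eqref{interior}. Since $\psi_0$ vanishes on $\Sigma$, we may take
\[
\psi=\psi_0+\tfrac12(\eta_++\eta_-),\qquad\chi=\tfrac12(\eta_+-\eta_-).\qedhere
\]
\end{proof}

\section{Negative Point Mass Singularity Results}\label{results}

\subsection{The Mass Inequality}

The two spinors have the same length on $\Sigma$, so a single harmonic function $w$ controls both. The spinor $\psi$ will bound the mass in terms of $w$, and $\chi$ will bound $w$ in terms of $\mR(\Sigma)$.

\begin{lemma}\label{key}
For every enclosing surface $\Sigma$ we have $m-2c\geq\mR(\Sigma)$, with $c\geq0$ as in Lemma~\ref{harm}.
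\end{lemma}

\begin{proof}
Take $\psi$ and $\chi$ from Lemma~\ref{pair}. Let $w=b/r+o(r^{-1})$ be the function of Lemma~\ref{harm} with boundary values $|\psi|^{1/2}=|\chi|^{1/2}$. By Lemma~\ref{sub} and the maximum principle,
\[
|\psi|^{1/2}\leq h+w,\qquad|\chi|^{1/2}\leq w\qquad\text{on }N.
\]
In the chosen end, the first bound gives $|\psi|^2\leq1+4(b-c)/r+o(r^{-1})$. Comparing with Lemma~\ref{mean}, we find
\begin{equation}\label{mb}
m-2c\geq-2b .
\end{equation}
Next, \eqref{green} and the two bounds give
\[
\int_\Sigma w^4=\int_\Sigma|\chi|^2=\int_\Sigma\ip{i\nu\cdot\psi}{\chi}\leq\lim_{r\to\infty}\sum_{\rm ends}\int_{S_r}(h+w)^2w^2=4\pi b^2 .
\]
Write $E=\int_\Sigma\nu(h)^{4/3}$. By Lemma~\ref{harm} and H\"older's inequality,
\[
4\pi b=\int_\Sigma w\,\nu(h)\leq(4\pi b^2)^{1/4}E^{3/4}.
\]
Hence $2b\leq2(E/4\pi)^{3/2}=-\mR(\Sigma)$. Substituting this in \eqref{mb} finishes the proof.
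\end{proof}

As a check on the constants, let $N$ be the exterior of the unit ball in $\mathbb R^3$. Then $\psi$ is constant, $\chi=ir^{-3}x\cdot\psi$, $w=1/r$ and $h=1-1/r$. Every step is an equality, and both sides equal $-2$.

For connected $\Pi$, the following statement is Theorems 5.1.6 and 5.1.8 of \cite{Thesis}.

\begin{thm}\label{main}
Let $(M,g)$ be asymptotically flat with nonnegative scalar curvature and ADM mass $m$. Suppose its boundary $p$ consists of one or more negative point mass singularities. Then
\[
m\geq m(p).
\]
If $p$ is regular, with components $p_1,\dots,p_l$, then also
\[
m\geq\mR(p)=-\Big(\sum_{j=1}^l|\mR(p_j)|^{2/3}\Big)^{3/2}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{key}, every number $\mR(\Sigma_k)$ in Definition~\ref{massdef} is at most $m$. This gives the first inequality. The second follows from Lemma~\ref{reg}.
\end{proof}

\subsection{Capacity Theorem}

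Here we use Stern's identity for harmonic functions \cite{Stern}. The next lemma is a cruder form of the sharp monotonicity formulas of \cite{MW,AMO} and especially \cite[Lemma 3.1]{Miao1}, and we claim no novelty for its method. We will apply it only in a collar of the singularity, where level sets are automatically connected.

\begin{lemma}\label{flux}
Let $\Omega$ be a compact connected Riemannian 3-manifold with $R\geq0$ and boundary $\Sigma\sqcup\Sigma'$, both parts nonempty. Let $u$ be harmonic, with $u=0$ on $\Sigma$ and $u=1$ on $\Sigma'$, and suppose that its regular level sets are connected. Put $f=|\nabla u|$, and compute $H$ with $\nu=\nabla u/f$. Then
\[
\int_\Sigma(f^2-Hf)\leq4\pi+\int_{\Sigma'}(2f^2-Hf).
\]
\end{lemma}

\begin{proof}
Where $f>0$, let $A$ and $K$ be the second fundamental form and the Gauss curvature of the level sets. The Bochner formula, the Gauss equation and $\Delta u=0$ give
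\begin{gather*}
f\Delta f=|\nabla^2u|^2-|\nabla f|^2+f^2\Rc(\nu,\nu),\qquad 2\Rc(\nu,\nu)=R-2K+H^2-|A|^2,\\
f^2(H^2-|A|^2)=2|\nabla f|^2-|\nabla^2u|^2 .
\end{gather*}
Together they yield $2f\Delta f=|\nabla^2u|^2+(R-2K)f^2\geq|\nabla f|^2-2Kf^2$. Let $\lambda=2/(2-u)$ and $Y=\nabla f+\lambda f\nabla u$. Since $\nabla\lambda=\frac12\lambda^2\nabla u$,
\begin{equation}\label{divY}
\Div Y\geq\frac{|Y|^2}{2f}-Kf\geq-Kf .
\end{equation}

To handle critical points, define $Y_\epsilon$ like $Y$, with $f_\epsilon=(f^2+\epsilon)^{1/2}$ in place of $f$. We have $|\nabla f_\epsilon|\leq|\nabla^2u|$, so the Bochner formula gives $f_\epsilon\Delta f_\epsilon\geq\Rc(\nabla u,\nabla u)$. Hence $\Div Y_\epsilon\geq-Cf$ on all of $\Omega$, with $C$ independent of $\epsilon$. By the Hopf lemma, $f>0$ on $\partial\Omega$. The divergence theorem and Fatou's lemma now give the first inequality in
\[
\int_{\Sigma'}\ip Y\nu-\int_\Sigma\ip Y\nu\geq\int_{\{f>0\}}\Div Y\geq-4\pi .
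\]
The second follows from the coarea formula and Sard's theorem, because \eqref{divY} and Gauss--Bonnet give $\int_{\{u=t\}}f^{-1}\Div Y\geq-4\pi$ for each regular value $t$. Finally, $\ip Y\nu=\lambda f^2-Hf$, where $\lambda=1$ on $\Sigma$ and $\lambda=2$ on $\Sigma'$.
\end{proof}

With this lemma we recover Theorem 5.2.5 of \cite{Thesis}. Inequality \eqref{local} below is a local, nonsharp relative of the capacity estimate of Bray and Miao \cite{BM}.

\begin{thm}[Capacity Theorem]
Let $(M,g)$ be asymptotically flat with nonnegative scalar curvature and a negative point mass singularity $p$ of nonzero capacity. If the surfaces $\Sigma_k$ converge to $p$ and $|\Sigma_k|\to0$, then $\mH(\Sigma_k)\to-\infty$.
\end{thm}

\begin{proof}
Here $\Pi$ is connected. Fix a collar $U=\Pi\times[0,1]$, and let $\Sigma'=\Pi\times\{1\}$. We show that there is a constant $\Lambda>0$ such that
\begin{equation}\label{local}
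\capa(p)^2\leq|\Sigma|\Big(\int_\Sigma H^2+2\Lambda\Big)
\end{equation}
whenever the inside of $\Sigma$ lies in $\Pi\times[0,\frac12)$. We may assume that the inside is connected, since discarding its components away from $\Pi$ decreases the right side. Let $\Omega$ be the region between $\Sigma$ and $\Sigma'$, and define $u$ and $f$ as in Lemma~\ref{flux}.

Suppose a regular level set of $u$, at a value in $(0,1)$, had two components $L_1$ and $L_2$. Since $H_2(U;\mathbb Z_2)=\mathbb Z_2$, one of $L_1$, $L_2$ and $L_1\cup L_2$ would bound a compact region $V$ in the interior of $U$. The inside of $\Sigma$ is connected, contains $\Pi$ and misses $\partial V$, so $V\subset\Omega$. The maximum principle would make $u$ constant on $V$, contradicting regularity. Thus Lemma~\ref{flux} applies.

Let $u_0$ be harmonic on $\Pi\times[\frac12,1]$, equal to $0$ on the inner boundary and to $1$ on $\Sigma'$. Then $u_0\leq u\leq1$ there, so $f\leq|\nabla u_0|$ on $\Sigma'$. The right side in Lemma~\ref{flux} is therefore at most a constant $\Lambda$ independent of $\Sigma$. Using $2Hf\leq H^2+f^2$, we obtain
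\[
\int_\Sigma f^2\leq\int_\Sigma H^2+2\Lambda .
\]
The function $1-u$, extended by zero, is a test function for $\capa(\Sigma)$. Hence
\[
\capa(p)\leq\int_\Omega|\nabla u|^2=\int_\Sigma f\leq|\Sigma|^{1/2}\Big(\int_\Sigma f^2\Big)^{1/2},
\]
which proves \eqref{local}. For large $k$ it follows that
\[
(16\pi)^{3/2}\mH(\Sigma_k)\leq(16\pi+2\Lambda)|\Sigma_k|^{1/2}-\capa(p)^2|\Sigma_k|^{-1/2}\longrightarrow-\infty .\qedhere
\]
\end{proof}

\section{Open Questions}

Theorem~\ref{main} answers the first question in \cite[Chapter 7]{Thesis}, which asks for the inequality with several singularities. We have not analyzed the case of equality. Our argument also takes no account of the areas of horizons, so it does not address the Mixed Penrose Inequality proposed there. It would be interesting to know what lower bound the pair $(\psi,\chi)$ gives when horizons and singularities are both present.

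\end{document}
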